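\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\let\epsilon\varepsilon
\let\phi\varphi
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\cone}{cone}
\newcommand{\E}{\mathbb E}
\newcommand{\Ed}{\mathcal E}
\newcommand{\mt}{\boldsymbol\tau}

\begin{document}
\title[Uniformly non-square spaces and martingale type]
{Uniformly non-square spaces\\ and martingale type: tower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of James, Enflo and Pisier, a Banach space with James constant
at most $2-\epsilon$ has an equivalent norm whose modulus of convexity is
of power type $q$ for some finite $q$. We show that in the worst case $q$
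is a tower of exponentials whose height is a power of $1/\epsilon$.
Height $O(\epsilon^{-1/2})$ always suffices, and height $\epsilon^{-c}$
can be necessary. The same holds for the size of the finite summation
operators that factor through such a space with bounded norm. Thus the
tower that Wenzel obtained from Ramsey's theorem cannot be replaced by any
elementary function of $1/\epsilon$.

The examples are renormings of weighted James tree spaces. They are
analyzed by means of circuits of $2\times2$ Hadamard matrices and a
stepping-up argument.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is \emph{uniformly non-square} if its James constant
\[ J(X):=\sup\big\{\min(\|x+y\|,\|x-y\|) : \|x\|,\|y\|\le1\big\} \]
is less than $2$. This mild condition on the two-dimensional subspaces
has strong global consequences, which were discovered by James
\cite{jam64,jam72}, Enflo \cite{enf72} and Pisier \cite{pis75}. The
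notions involved are recalled in Section~\ref{sec:type}.

\begin{theorem}\label{th:classical}
If $J(X)<2$, then
\begin{enumerate}
\item $X$ does not factor the finite summation operators $\Sigma_N$
  uniformly,
\item the martingale type norms satisfy $\mt_n(X)=o(\sqrt n)$,
\item $X$ has martingale cotype $q$ for some $q<\infty$, that is, an
  equivalent norm with modulus of convexity of power type $q$.
\end{enumerate}
\end{theorem}

We ask how these conclusions depend on the gap $\epsilon=2-J(X)$. The
spaces $L_q$ suggest that $q$ should be of order $1/\epsilon$. For
Rademacher cotype this is correct. Indeed, if $q$ is the cotype index of
an infinite-dimensional space $X$, then $l_q$ is finitely representable
in $X$ \cite{mp76}, so that $2^{1-1/q}\le J(X)$. For martingale cotype the
answer is very different. Put $\tow(0):=1$, $\tow(h+1):=2^{\tow(h)}$ and
$\tow(t):=\tow(\lfloor t\rfloor)$. We prove that the worst exponent
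$Q(\epsilon)$ among all spaces with $J(X)\le2-\epsilon$ satisfies
\[ \tow(\epsilon^{-c})\le Q(\epsilon)\le\tow(C\epsilon^{-1/2}), \]
and that the same bounds govern the other two assertions of
Theorem~\ref{th:classical}; see Theorem~\ref{th:main} in
Section~\ref{sec:main}.

The closest earlier work is that of Wenzel. In \cite{wen02} he related
nearly extremal martingale type norms to factorizations of $\Sigma_N$
through $[L_2,X]$. In \cite[Thm.~5]{wen97} he made James's proof effective
with the help of Ramsey's theorem. For uniformly non-square spaces and a
fixed factorization norm, this bounds $N$ by a tower of height of order
$\epsilon^{-1}\log(1/\epsilon)$. He left the optimality of his estimate
as the main open problem of that paper. The problem is phrased there in
terms of the number of vectors in the definition of $J$-convexity. Our
result shows that a tower of polynomial height in $1/\epsilon$ is
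unavoidable already for two vectors. We know of no earlier lower bound
for $Q(\epsilon)$ that is more than linear in $1/\epsilon$.

The difficulty in constructing examples is that the usual source of
uniform non-squareness, interpolation with a Hilbert space, supplies
martingale cotype $O(1/\epsilon)$ at the same time. We therefore do not
write down the non-square norm. Instead we start from a variant of the
James tree norm \cite{jam74}, which is averaged over all amplitudes in
the spirit of Pisier and Xu \cite{px87}. We show that it is strictly
contracted by all sufficiently deep compositions of the map
$(u,w)\mapsto(\frac{u+w}2,\frac{u-w}2)$. A separation argument then
produces the norm.

The idea behind the contraction is the following. James obtains squares
from two long, interlaced trains of oscillations. This can be repeated
without loss only as long as the trains have no recognizable origin from
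which the oscillations can be counted. If only $\tow(h)$ positions are
available, such an origin can be found among any $O(h)$ consecutive
oscillations. The method for finding it comes from the stepping-up lemma
of Erd\H os and Hajnal \cite[Sect.~4.7]{grs90} and from the deterministic
coin tossing of Cole and Vishkin \cite{cv86}.

Section~\ref{sec:type} contains the upper estimate. The renorming
criterion is proved in Section~\ref{sec:circuits}, and the spaces are
defined in Section~\ref{sec:tree}. In Section~\ref{sec:anchors} we
construct the origins, which we call anchors, and show that they force a
loss. Section~\ref{sec:contraction} derives the contraction, and
Section~\ref{sec:main} collects the results.

All spaces are real. We write $X'$ for the dual of $X$, $[L_2,X]$ for the
space of square integrable $X$-valued functions, and $p'$ for the
exponent conjugate to $p$. The letters $c$ and $C$ stand for positive
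absolute constants that may change from one occurrence to the next.

\section{Martingale type and summation operators}\label{sec:type}

The \emph{martingale type norm} $\mt_n(X)$ is the least constant $a$ with
\[ \Big\|\sum_{k=1}^n d_k\Big|L_2\Big\|\le
   a\Big(\sum_{k=1}^n\|d_k|L_2\|^2\Big)^{1/2} \]
for all $X$-valued martingale differences adapted to finite
$\sigma$-algebras. The space has \emph{martingale type} $p\le2$ if the
analogous inequality with exponent $p$ holds with a constant independent
of $n$. It has \emph{martingale cotype} $q\ge2$ if the reverse inequality
with exponent $q$ holds in the same sense. We use two facts from Pisier
\cite{pis75}; for the first see also \cite[Sect.~5]{wen02}.
\begin{itemize}
\item[(P1)] The sequence $(\mt_n(X))$ is submultiplicative. Consequently,
  if $\mt_m(X)\le m^{1/2-\theta}$ for one $m\ge2$ and some $\theta>0$,
  then $X$ has martingale type $p$ whenever $p'>1/\theta$.
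\item[(P2)] $X$ has martingale cotype $q$ if and only if $X'$ has
  martingale type $q'$, and if and only if $X$ has an equivalent norm
  with modulus of convexity of power type $q$.
\end{itemize}

The \emph{summation operator} $\Sigma_N:l_1^N\to l_\infty^N$ maps a
vector to the sequence of its partial sums. We say that $X$ \emph{factors
$\Sigma_N$ with norm $\sigma$} if there are $x_1,\dots,x_N\in X$ and
$g_1,\dots,g_N\in X'$ such that $\|x_t\|\,\|g_s\|\le\sigma$ for all $s,t$,
and $g_s(x_t)$ equals $1$ for $t\le s$ and $0$ for $t>s$.

\begin{definition*}
For $0<\epsilon\le1/2$, taking suprema over all Banach spaces $X$ with
$J(X)\le2-\epsilon$, put
\begin{align*}
Q(\epsilon)&:=\sup_X\,\inf\{q : X\text{ has martingale cotype }q\},\\
n(\epsilon)&:=\sup_X\,\sup\{n : \mt_n(X)>\sqrt n/2\},\\
N(\epsilon)&:=\sup_X\,\sup\{N : X\text{ factors $\Sigma_N$ with norm }4\}.
\end{align*}
\end{definition*}

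The next lemma is a form of the well-known comparison between the James
constant and the von Neumann--Jordan constant.

\begin{lemma}\label{l:nj}
If $J(X)\le2-\epsilon$, then for all $u,w\in X$
\begin{equation}\label{eq:nj}
\Big\|\frac{u+w}2\Big\|^2+\Big\|\frac{u-w}2\Big\|^2\le
\Big(1-\frac\epsilon8\Big)\big(\|u\|^2+\|w\|^2\big).
\end{equation}
Moreover, $J(X')\le2-\epsilon/8$ and $J([L_2,X])\le2-\epsilon/8$.
\end{lemma}
\begin{proof}
We may assume that $\|u\|=1\ge\|w\|=t>0$ and $\|u+w/t\|\le2-\epsilon$.
Then $\|u+w\|\le1+t-\epsilon t$, and so
\[ \|u+w\|^2+\|u-w\|^2\le4(1+t^2)-2(1-t)^2-\epsilon t(1+t)
   \le(4-\epsilon/2)(1+t^2). \]
Inequality \eqref{eq:nj} passes to $[L_2,X]$ by integration. It passes to
$X'$ because it bounds the norm of a symmetric matrix on $l_2^2(X)$. It
implies that the James constant is at most $2(1-\epsilon/8)^{1/2}$.
\end{proof}

The following lemma rests on the argument of \cite[Prop.~3]{wen02}.

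\begin{lemma}\label{l:chain}
We have $Q(\epsilon)\le\log_2(n(\epsilon/8)+1)$ and
$n(\epsilon)\le16N(\epsilon/8)$.
\end{lemma}
\begin{proof}
For the first inequality apply (P1) to $X'$ with $m=n(\epsilon/8)+1$ and
$\theta=1/\log_2m$, and then use (P2).

Now let $\mt_n(X)>\sqrt n/2$. Choose martingale differences with
$\sum\|d_k|L_2\|^2=n$ and a norm one functional $g$ on $[L_2,X]$ such that
the numbers $a_k:=g(d_k)$ have sum greater than $n/2$. Let
$\mathbb F:=\{k : a_k>\|d_k|L_2\|/4\}$. The remaining indices contribute
at most $n/4$ to the sum. Hence $\sum_{\mathbb F}\|d_k|L_2\|\ge n/4$, and
$|\mathbb F|\ge n/16$ by the Cauchy--Schwarz inequality. If $E_k$ is the
$k$-th conditional expectation, then the vectors $d_k/a_k$ and the
functionals $g\circ E_k$, $k\in\mathbb F$, factor $\Sigma_{|\mathbb F|}$
through $[L_2,X]$ with norm $4$.
\end{proof}

For the upper estimate we follow James \cite{jam64} and Wenzel
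\cite{wen97}. The new point is that the oscillations are given a sine
envelope, which lowers the height of the tower.

\begin{proposition}\label{p:upper}
$\quad N(\epsilon)\le\tow(C\epsilon^{-1/2})$.
\end{proposition}
\begin{proof}
Let $J(X)\le2-\epsilon$, and let $(x_t)$, $(g_s)$ factor $\Sigma_N$ with
$\|x_t\|\le1$ and $\|g_s\|\le4$. Let $e=(e_1,\dots,e_m)\in[0,1]^m$, and
let $I_1<\dots<I_m$ be intervals in $\{1,\dots,N\}$, each with two
distinct endpoints. We say that $x$ has \emph{envelope} $e$ on $(I_i)$ if
$g_s(x)=(-1)^ie_i$ for all $s\in I_i$ and all $i$. The infimum of $\|x\|$
over all such $x$ is the \emph{cost} of $e$ on $(I_i)$. It lies between
$\max e_i/4$ and $2m$.

Put $n:=\lceil5\epsilon^{-1/2}\rceil$, $\gamma:=\cos\frac\pi{2n}$ and
\[ a:=\Big(0,\sin\frac\pi n,\dots,\sin\frac{(n-1)\pi}n,0\Big),\qquad
   b:=\Big(0,\sin\frac\pi{2n},\sin\frac{3\pi}{2n},\dots,
   \sin\frac{(2n-1)\pi}{2n},0\Big). \]
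Color each $(2n+4)$-subset of $\{1,\dots,N\}$ by the cost of $b$ on the
intervals it determines and the cost of $a$ on the first $n+1$ of them,
both recorded up to a factor $1+\epsilon/64$. At most $n^C$ colors are
used. If $N>\tow(Cn)$, the Erd\H os--Rado bound in Ramsey's theorem
\cite[Sect.~4.7]{grs90} gives a monochromatic set with $4n+8$ elements.
Remove its last two elements. For intervals with endpoints in the
remaining set, the costs of $e\in\{a,b\}$ lie in
$[\alpha_e,(1+\epsilon/64)\alpha_e]$ for some $\alpha_e>0$.

Let $e\in\{a,b\}$ have length $m$, and choose such intervals
$B_1<\dots<B_{2m-1}$. Put $B_0=B_{2m}=\emptyset$. Let $u$ have envelope
$e$ on the convex hulls of $B_{2i-2}\cup B_{2i-1}$, and let $w$ have
envelope $e$ on the convex hulls of $B_{2i-1}\cup B_{2i}$. Then $(u+w)/2$
has envelope $e$ on $(B_{2i-1})$, and $(u-w)/2$ has envelope
\[ \Big(0,\frac{e_1+e_2}2,\dots,\frac{e_{m-1}+e_m}2,0\Big)
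   \quad\text{on}\quad B_1,B_2,B_4,\dots,B_{2m-2},B_{2m-1}. \]
For $e=a$ this envelope is $\gamma b$. For $e=b$ we omit the second and
the last but one interval, and find that $(w-u)/2$ has envelope
$\gamma a$. Since $(1-\epsilon/8)(1+\epsilon/64)^2\le1-\epsilon/16$,
inequality \eqref{eq:nj} gives
\[ \alpha_a^2+\gamma^2\alpha_b^2\le(2-\epsilon/8)\alpha_a^2
   \qquad\text{and}\qquad
   \alpha_b^2+\gamma^2\alpha_a^2\le(2-\epsilon/8)\alpha_b^2 . \]
Adding these, we get $\sin^2\frac\pi{2n}\ge\epsilon/8$, contrary to the
choice of $n$.
\end{proof}

\section{Circuits and renorming}\label{sec:circuits}

\begin{definition*}
Let $\Omega$ be a finite set of even cardinality, whose elements we call
\emph{wires}. A \emph{layer} is a partition of $\Omega$ into ordered
pairs, called \emph{gates}. It acts on families $(x^\omega)$ of vectors:
if a gate carries the \emph{inputs} $(u,w)$, they are replaced by the
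\emph{outputs}
\[ (y,z):=\Big(\frac{u+w}2,\frac{u-w}2\Big). \]
A \emph{circuit of depth $k$} is a sequence of $k$ layers. It turns a
family $(x_0^\omega)$ successively into
$(x_1^\omega),\dots,(x_k^\omega)$.
\end{definition*}

For every even convex function $\Phi$, the sum
$\sum_\omega\Phi(x_j^\omega)$ is non-increasing in $j$. The next
proposition belongs to the duality between Banach spaces and operators on
$L_p$ that goes back to Kwapie\'n and Hernandez; see
\cite[Sect.~4]{pis10} and \cite{dls21}. We prove the version that we need.

\begin{proposition}\label{p:renorm}
Let $X$ be a normed space, $1<p<\infty$ and $0<\gamma<1$. Suppose that
\begin{equation}\label{eq:contr}
\sum_\omega\|x_k^\omega\|^p\le\gamma\sum_\omega\|x_0^\omega\|^p
\end{equation}
for all circuits of depth $k$ and all families $(x_0^\omega)$ in $X$.
Then $X$ has an equivalent norm whose James constant is at most
$2\gamma^{1/(kp)}$.
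\end{proposition}
\begin{proof}
We first find functions $g_0,\dots,g_k:X\to[0,\infty)$ such that
\begin{equation}\label{eq:lp}
g_0(x)\le\gamma\|x\|^p,\qquad g_k(x)\ge\|x\|^p,\qquad
g_j(y)+g_j(z)\le g_{j-1}(u)+g_{j-1}(w)
\end{equation}
for all $x,u,w$ and $1\le j\le k$. The case $u=w$ gives
$g_j\le2g_{j-1}$, and hence $g_j(x)\le2^j\|x\|^p$. By Tychonoff's theorem
it is therefore enough to solve each finite subsystem of \eqref{eq:lp},
regarded as a system of linear inequalities for the non-negative unknowns
$g_j(x)$.

Suppose that some finite subsystem has no solution, and apply Farkas's
lemma. The coefficients of the unknowns are integers, so the multipliers
can be taken to be integers as well. They define finite multisets $I$ and
$O$ of vectors and $G_1,\dots,G_k$ of pairs $(u,w)$ with the following
properties, where containment respects multiplicities. The inputs of
$G_1$ are contained in $I$, the inputs of $G_{j+1}$ are contained in the
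outputs of $G_j$, the outputs of $G_k$ contain $O$, and
$\gamma\sum_I\|x\|^p<\sum_O\|x\|^p$. Place $I$ on wires, adding one zero
vector if necessary. Let the $j$-th layer consist of gates realizing
$G_j$ and of an arbitrary pairing of the other wires. This circuit
violates \eqref{eq:contr}.

Now put $\kappa:=\gamma^{1/k}$ and $g:=\sum_{j=0}^{k-1}\kappa^jg_j$. Since
$g_0\le\kappa^kg_k$ and $g_{k-1}\ge g_k/2$, we have
\begin{equation}\label{eq:g}
\frac\gamma2\|x\|^p\le g(x)\le2^k\|x\|^p,\qquad
g(y)+g(z)\le\kappa\big(g(u)+g(w)\big).
\end{equation}
The functions satisfying \eqref{eq:g} form a convex set that is compact
for pointwise convergence. It is invariant under the commuting maps
$g\mapsto|t|^{-p}g(t\,\cdot\,)$, $t\ne0$. By the Markov--Kakutani theorem
we may thus assume that $g(tx)=|t|^pg(x)$. Let $\bar g(x)$ be the infimum
of $\E g(\xi)$ over all finitely valued random vectors with $\E\xi=x$. This
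function is convex and has the same homogeneity. It satisfies
\eqref{eq:g} too, as one sees by choosing the random vectors for $u$ and
$w$ independent. Hence $\bar g^{1/p}$ is the required norm.
\end{proof}

\section{Weighted James tree norms}\label{sec:tree}

Let $\Ed$ be the set of edges of the infinite binary tree, drawn with the
root at the top. The edges at the root have level $0$. We write $e'\le e$
if $e'$ lies on the path from the root to $e$. A \emph{segment} is a
non-empty order interval $[e_1,e_2]$. We call $e_1$ its \emph{first edge}
and the upper vertex of $e_1$ its \emph{top}. All functions on $\Ed$ have
finite support, a \emph{measure} is a non-negative function, and
$f(A):=\sum_{e\in A}f(e)$.

Fix a large integer $h$ and put $L:=\tow(h)$. For $r\ge0$, an
\emph{$r$-slab} consists of all edges whose levels lie in an interval
$[iL^r,(i+1)L^r)$ with an integer $i$. An \emph{$r$-segment} is a segment
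contained in an $r$-slab, and an \emph{$r$-packing} is a finite family of
disjoint $r$-segments.

We use the even convex function
\[ \phi(x):=(1+x^2)^{2/3}-1. \]
Up to absolute constants, $\phi(x)$ equals $\min(x^2,|x|^{4/3})$ and
$\phi''(x)$ equals $(1+x^2)^{-1/3}$. Moreover $\phi(x)\le x^2$ and
$|x\phi'(x)|\le2\phi(x)$. For $a\ne0$ and $t:=|x-a|/|a|$ we have
\begin{equation}\label{eq:breg}
\phi(x)-\phi(a)-\phi'(a)(x-a)\ge c\,\phi(a)\min(t^2,t).
\end{equation}
This follows from Taylor's formula for $t\le1/2$, and then from convexity
for larger $t$.

\begin{definition*}
For a function $f$ on $\Ed$ let
\[ T_r(f):=\max_\pi\sum_{S\in\pi}\phi(f(S)),\qquad
   |f|_r:=\Big(\int_0^\infty T_r(f/\lambda)\,\lambda^{1/2}\,d\lambda
   \Big)^{2/3}, \]
where $\pi$ runs over all $r$-packings. Put $\beta:=c_0h^{-2}$ and
$K:=4/\beta$, where the absolute constant $c_0\in(0,1)$ will be fixed in
Lemma~\ref{l:key}. Finally, let
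\[ \|f\|:=\Big(\sum_{r\ge0}K^{-r}|f|_r^{3/2}\Big)^{2/3}. \]
\end{definition*}

The function $T_r$ is even and convex, and
$T_r(f)\le\phi(\sum_e|f(e)|)$. Since $4/3<3/2<2$, the integral converges.
So $|\cdot|_r$ and $\|\cdot\|$ are norms, and
\begin{equation}\label{eq:bounds}
c\,K^{-2r/3}|f(S)|\le\|f\|\le C\sum_e|f(e)|
\qquad\text{for every $r$-segment $S$.}
\end{equation}
The core of the paper is the following estimate, which will be proved in
Section~\ref{sec:contraction}.

\begin{proposition}\label{p:contr}
For large $h$ there is $k\le h^C$ such that the norm $\|\cdot\|$ satisfies
\eqref{eq:contr} with $p=3/2$ and $\gamma=1-\beta/4$.
\end{proposition}

We first dualize the maximum in the definition of $T_r$. With $r$ fixed,
let $\cone(e)$ be the set of all $e'\ge e$ in the $r$-slab of $e$.

\begin{lemma}\label{l:control}
For every $f$ there is a measure $\nu$ with $\nu(\Ed)=T_r(f)$ such that
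$\phi(f(S))\le\nu(S)$ for all $r$-segments $S$.
\end{lemma}
\begin{proof}
Let $t(e)$ be the maximum in the definition of $T_r(f)$, restricted to
packings inside $\cone(e)$. Put $\nu(e):=t(e)-\sum t(e')$, the sum being
taken over the immediate successors $e'$ of $e$ in the same slab. Then
$\nu\ge0$ and $\nu(\Ed)=T_r(f)$. If $S$ has first edge $e$, then
$\nu(S)=t(e)-\sum t(e')$, where $e'$ now runs over the edges of the slab
that immediately succeed an edge of $S$ and do not belong to $S$. Their
cones and $S$ are pairwise disjoint subsets of $\cone(e)$. Hence
$\nu(S)\ge\phi(f(S))$.
\end{proof}

The following setting is kept for the next two sections. Fix $r\ge1$, a
circuit of depth $k$ and functions $f_0^\omega$. Let $\nu_0^\omega$ be the
measures given by Lemma~\ref{l:control}. If $(\omega,\omega')$ is a gate
of the $j$-th layer, put
$\nu_j^\omega=\nu_j^{\omega'}:=(\nu_{j-1}^\omega+\nu_{j-1}^{\omega'})/2$.
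For all $j$ and all $r$-segments $S$ we then have
\begin{equation}\label{eq:control}
\phi(f_j^\omega(S))\le\nu_j^\omega(S),\qquad
\sum_\omega\nu_j^\omega(\Ed)=\Theta:=\sum_\omega T_r(f_0^\omega).
\end{equation}

Suppose that an $r$-packing is given for each wire. We call its members
\emph{tests}. A segment that occurs on two wires counts as two tests, and
$n$ denotes the number of all tests. From each wire we start a backward
random walk $\omega_k,\omega_{k-1},\dots,\omega_0$, where $\omega_{j-1}$
is uniformly distributed in the gate of the $j$-th layer that contains
$\omega_j$. For a test $S$ we use the walk that starts at its wire, and
put
\[ \hat\nu_j:=\nu_j^{\omega_j},\qquad
   \xi_j(S):=\sigma_jf_j^{\omega_j}(S). \]
Here $\sigma_k=1$, and $\sigma_{j-1}=-\sigma_j$ if both $\omega_j$ and
$\omega_{j-1}$ are the second wire of their gate, while
$\sigma_{j-1}=\sigma_j$ otherwise. As $j$ decreases, $\xi_j(S)$ and
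$\hat\nu_j(A)$ are martingales, for every fixed set $A$. Also
$\phi(\xi_j(S))\le\hat\nu_j(S)$. The initial value $\xi_k(S)$ is not
random.

\section{Anchors}\label{sec:anchors}

If two segments $S$ and $S'$ have an edge in common, then one of their
tops lies above the other or they coincide. We write $\Delta_\nu(S,S')$
for the $\nu$-measure of the path between the two tops. An anchoring
allows us to locate the top of a test by means of two bounded linear
functionals of $\nu$.

\begin{definition*}
Let $\ell\ge2$ and $H\ge1$. An \emph{$(\ell,H)$-anchoring} assigns to each
test $S$ a label in $\{1,\dots,\ell\}$, sets
$A_1(S),\dots,A_\ell(S)\subseteq\Ed$, and a weight $\rho_S(\nu)\in[0,1]$
defined for all measures $\nu$. With
$m_S(\nu):=(\min\{\nu(A_i(S)),H\})_{i=1}^\ell$, we require:
\begin{itemize}
\item[(A1)] $|\rho_S(\nu)-\rho_S(\nu')|\le4\,\|m_S(\nu)-m_S(\nu')\|_1$.
\item[(A2)] If $\rho_S(\nu)>0$, then $\nu(S)$, $\nu(A_1(S))$ and
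  $\nu(A_2(S))$ are at most $H$.
\item[(A3)] If $S$ and $S'$ have a common edge and the same label, and if
  $\rho_S(\nu)$ and $\rho_{S'}(\nu)$ are positive, then
  \begin{equation}\label{eq:locate}
  \Delta_\nu(S,S')\le\sum_{i=1}^2|\nu(A_i(S))-\nu(A_i(S'))|.
  \end{equation}
\end{itemize}
\end{definition*}

\begin{lemma}\label{l:anchor}
For every $(\ell,H)$-anchoring,
\[ \frac1k\sum_{j=1}^k\sum_S\E\big[\rho_S(\hat\nu_j)\,\xi_j(S)^2\big]
   \le C\ell H^3k^{-1/30}(\Theta+n). \]
\end{lemma}
\begin{proof}
Put $\eta:=k^{-1/30}$. The symbol $\sum_G$ denotes summation over all
gates of all layers. For a gate of the $j$-th layer we write $u,w$ for its
input functions and $y,z$ for its output functions. We write $\nu^1,\nu^2$
for the measures on its inputs, and $\nu$ for their mean, which is the
measure on both outputs. Let $\mu^y(S)$ and $\mu^z(S)$ be the
probabilities that the walk of $S$ is at the first and at the second wire
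of the gate at time $j$. At time $j-1$ both probabilities are equal to
$\mu(S):=(\mu^y(S)+\mu^z(S))/2$. The tests on one wire are disjoint, so
by induction
\begin{equation}\label{eq:cover}
\sum_{S\ni e}\mu^y(S)\le1,\qquad\sum_{S\ni e}\mu^z(S)\le1
\qquad\text{for all $e$.}
\end{equation}
Since $y(S)^2-z(S)^2=u(S)w(S)$, the double sum in the lemma is equal to
$Z_1+Z_2$, where
\begin{align*}
Z_1&:=\sum_G\sum_S\rho_S(\nu)\big(\mu^y(S)z(S)^2+\mu^z(S)y(S)^2\big),\\
Z_2&:=\sum_G\sum_S\rho_S(\nu)\big(\mu^y(S)-\mu^z(S)\big)u(S)w(S).
\end{align*}

\emph{Step 1: the sum $Z_1$.} We have
$Z_1=\sum_j\sum_S\E[\rho_S(\hat\nu_j)(\xi_{j-1}(S)-\xi_j(S))^2]$. If
$\rho_S(\nu)>0$, then $\nu^1(S),\nu^2(S)\le2H$, and so
$|u(S)|,|w(S)|\le CH$. On this range $\phi''\ge c/H$. By the martingale
property,
\[ Z_1\le CH\sum_S\sum_j\E\big[\phi(\xi_{j-1}(S))-\phi(\xi_j(S))\big]
   \le CH\sum_S\E\,\hat\nu_0(S)\le CH\Theta. \]

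\emph{Step 2: the two outputs of a gate have similar tests.} Let
$(b_\alpha)$ be the partition of unity on $[0,H]^2$ formed by products of
hat functions of mesh $\eta^3$. Define a vector $\psi_S(\nu)$ whose
coordinates are indexed by pairs (label, $\alpha$). Its entry is
$\rho_S(\nu)$ times the value of $b_\alpha$ at the first two coordinates
of $m_S(\nu)$ if the label is that of $S$, and is zero otherwise. There
are at most $C\ell H^2\eta^{-6}$ coordinates, and
\[ \|\psi_S(\nu)\|_1=\rho_S(\nu),\qquad
   \|\psi_S(\nu)-\psi_S(\nu')\|_1\le C\eta^{-3}\|m_S(\nu)-m_S(\nu')\|_1 .\]
For a gate and an edge $e$ put
\[ \Gamma^y(e):=\sum_{S\ni e}\mu^y(S)\psi_S(\nu),\quad
   \Gamma^z(e):=\sum_{S\ni e}\mu^z(S)\psi_S(\nu),\quad
   \Gamma^i(e):=\sum_{S\ni e}\mu(S)\psi_S(\nu^i), \]
and $\Gamma:=(\Gamma^y+\Gamma^z)/2$. By \eqref{eq:cover} these
non-negative vectors have $l_1$-norm at most $1$. We claim that
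\begin{equation}\label{eq:Y}
Y:=\sum_G\sum_e\nu(e)\,\|\Gamma^y(e)-\Gamma^z(e)\|_2^2
\le C\ell H^2\eta^{-3}k^{1/2}(\Theta+n).
\end{equation}
Consider the potential
\[ \Psi_j:=\sum_\omega\sum_e\nu_j^\omega(e)\,
   \Big\|\sum_{S\ni e}\mathbb P_S(\omega_j=\omega)\,
   \psi_S(\nu_j^\omega)\Big\|_2^2\in[0,\Theta], \]
where $\mathbb P_S$ refers to the walk of $S$. A gate of the $j$-th layer
contributes
\[ \sum_e\nu(e)\big(2\|\Gamma(e)\|_2^2+
   \tfrac12\|\Gamma^y(e)-\Gamma^z(e)\|_2^2\big) \]
to $\Psi_j$. Its contribution to $\Psi_{j-1}$ is
\[ \sum_{i=1}^2\sum_e\nu^i(e)\|\Gamma^i(e)\|_2^2\le
   2\sum_e\nu(e)\|\Gamma(e)\|_2^2+
   2\sum_{i=1}^2\sum_S\mu(S)\,\nu^i(S)\,\|\psi_S(\nu^i)-\psi_S(\nu)\|_1 .\]
A term of the last sum vanishes unless $\rho_S(\nu^i)$ or $\rho_S(\nu)$ is
positive, and in both cases $\nu^i(S)\le2H$. Summing over all gates, we
obtain
\[ Y\le2\Theta+CH\eta^{-3}\sum_S\sum_{j=1}^k
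   \E\,\|m_S(\hat\nu_{j-1})-m_S(\hat\nu_j)\|_1 . \]
For each coordinate, $H-m_S(\hat\nu_j)_i$ is a submartingale with values
in $[0,H]$. The expected sum of the squares of its increments is
therefore at most $H^2$, and the expected sum of their absolute values is
at most $Hk^{1/2}$. This proves \eqref{eq:Y}.

\emph{Step 3: the sum $Z_2$.} Fix a gate. Since
$|x|\le\eta+C\phi(x)/\eta$, we get from \eqref{eq:control} that
$|u(S)|\le\eta+\Lambda\nu(S)$ for all $r$-segments, where
$\Lambda:=C/\eta$. Each slab is a disjoint union of maximal cones. On the
vertices of such a cone, let $U$ be the function whose increment along
each edge $e$ is $u(e)$, and let $d(s,t)$ be the $\nu$-measure of the path
from $s$ to $t$. This path consists of at most two segments, so
$|U(s)-U(t)|\le2\eta+\Lambda d(s,t)$. The function
$\tilde U(s):=\min_t(U(t)+\Lambda d(s,t))$ is $\Lambda$-Lipschitz and lies
between $U-2\eta$ and $U$. Its increments $\tilde u$ thus satisfy
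\[ |\tilde u(e)|\le\Lambda\nu(e),\qquad|\tilde u(S)-u(S)|\le2\eta
   \quad\text{for all $r$-segments $S$.} \]
Define $\tilde w$ in the same way. Replacing $u,w$ by $\tilde u,\tilde w$
in all gates changes $Z_2$ by at most $C\eta Hkn$. Next,
$\tilde u(S)\tilde w(S)=\sum_{e\in S}F_e(S)$ with
\[ F_e(S):=\tilde u(e)\tilde w(e)+\sum_{e'\in S,\ e'<e}
   \big(\tilde u(e)\tilde w(e')+\tilde u(e')\tilde w(e)\big). \]
For $S,S'\ni e$ we have
\[ |F_e(S)|\le2\Lambda^2\nu(e)\nu(S),\qquad
   |F_e(S)-F_e(S')|\le2\Lambda^2\nu(e)\Delta_\nu(S,S'). \]
Fix $e$ and a coordinate of $\psi$, and consider the tests $S\ni e$ for
which this coordinate of $\psi_S(\nu)$ is positive. By (A2) and (A3), any
two of them have $\Delta_\nu(S,S')\le4\eta^3$. Their values $F_e(S)$ are
therefore within $C\eta\,\nu(e)$ of a single number of modulus at most
$C\eta^{-2}H\nu(e)$. Writing $\rho_S(\nu)$ as the sum of the coordinates
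of $\psi_S(\nu)$ and using \eqref{eq:cover}, we find
\[ \Big|\sum_{S\ni e}\rho_S(\nu)(\mu^y(S)-\mu^z(S))F_e(S)\Big|\le
   C\nu(e)\big(\eta+\eta^{-2}H\|\Gamma^y(e)-\Gamma^z(e)\|_1\big). \]
Now sum over all edges and gates. As $\sum_G\nu(\Ed)=k\Theta/2$, the
Cauchy--Schwarz inequality and \eqref{eq:Y} give
\begin{align*}
|Z_2|&\le C\eta Hk(\Theta+n)+
  C\eta^{-2}H\big(\ell H^2\eta^{-6}\cdot k\Theta\cdot Y\big)^{1/2}\\
&\le C\ell H^3\big(\eta k+\eta^{-13/2}k^{3/4}\big)(\Theta+n).
\end{align*}
Both terms in the first bracket of the last line are equal to
$k^{29/30}$.
\end{proof}

We now construct anchors by stepping up. This is the only place where the
value $L=\tow(h)$ enters the proof of Proposition~\ref{p:contr}.

Put $m:=9h+1$. A \emph{window} for an $r$-segment $S$ is a sequence of
edges $x_0<\dots<x_m$ in the $r$-slab of $S$ such that the $x_l$ lie in
different $(r-1)$-slabs and $x_m$ is equal to or above the first edge of
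$S$. The sets $[x_l,x_{l+1})$ are its \emph{blocks}. Given $W>0$, the
window is \emph{$\nu$-regular} if the measure of each block lies in
$(W,4W)$ and $\nu(S)<W/2$.

\begin{lemma}\label{l:step}
To each $r$-segment $S$ with a window one can assign one of $2h$ labels
and two subsets $A_1(S),A_2(S)$ of the path from $x_0$ to the top of $S$,
independently of $\nu$, in such a way that \eqref{eq:locate} holds
whenever $S$ and $S'$ have a common edge, the same label and
$\nu$-regular windows.
\end{lemma}
\begin{proof}
For distinct integers $s,t\ge0$ let $\delta(s,t)$ be the largest $j\ge0$
with $\lfloor s/2^j\rfloor\ne\lfloor t/2^j\rfloor$. If $s<t<u$, then
$\delta(s,t)\ne\delta(t,u)$, and $\delta(s,u)$ is the larger of these two
numbers.

\emph{Construction.} At stage $i$ we have indices $a<b$ with $b-a=m-9i$
and a monotone function
\[ p_i:[x_a,x_b]\to\{0,\dots,\tow(h-i)-1\} \]
which is injective on $x_a,\dots,x_b$. At stage $0$ we take $a=0$, $b=m$,
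and let $p_0(x)$ be the position of the $(r-1)$-slab of $x$ within its
$r$-slab. Put $\delta_l:=\delta(p_i(x_l),p_i(x_{l+1}))$ for $a\le l<b$.
Consecutive terms of this sequence are different. There are three cases.

(1) There is $l$ with $a<l<b-1$ and $\delta_l<\delta_{l\pm1}$. Let
$A_2(S)$ be the interval containing $x_l$ on which
$\lfloor p_i/2^{\delta_l+1}\rfloor$ is constant. It contains $x_{l+1}$,
but neither $x_{l-1}$ nor $x_{l+2}$. The \emph{anchor} is its top.

(2) Case (1) does not occur, but there is $l$ with $a<l<b-1$ and
$\delta_l>\delta_{l\pm1}$. The anchor is the unique vertex between $x_l$
and $x_{l+1}$ at which $\lfloor p_i/2^{\delta_l}\rfloor$ changes, and
$A_2(S):=\emptyset$.

In these two cases we stop. The label consists of $i$ and the number of
the case, and $A_1(S)$ is the path from the anchor to the top of $S$.

(3) The sequence $(\delta_l)$ is strictly monotone. If it decreases, put
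$p_{i+1}(x):=\delta(p_i(x),p_i(x_b))$ on $[x_{a+1},x_{b-8}]$. If it
increases, put $p_{i+1}(x):=\delta(p_i(x),p_i(x_a))$ on
$[x_{a+8},x_{b-1}]$. Then $p_{i+1}(x_l)$ equals $\delta_l$ or
$\delta_{l-1}$, respectively, and we have reached stage $i+1$.

Stage $h$ cannot be reached, because $p_h$ would be both constant and
injective on two edges. So the construction stops with some $i<h$.

\emph{The functions $p_i$ are determined by $\nu$.} Let $e$ be an edge of
$S$, and let $P$ be the linearly ordered set of all edges $x\le e$ in its
$r$-slab. We define functions $q_i$ on $P$ that depend only on $\nu$ and
$W$. Let $q_0$ be given by the same rule as $p_0$. An \emph{$(i,j)$-cell}
is a maximal interval of $P$ on which $\lfloor q_i/2^j\rfloor$ is
constant. Let $q_{i+1}(x)$ be the least $j\ge0$ for which the
$(i,j+1)$-cell containing $x$ has measure greater than $8W$, and $0$ if
there is no such $j$.

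We claim that $p_i=q_i$ on the domain of $p_i$ if the window is
$\nu$-regular. Assume this for $i$, and suppose that case (3) occurs with
$(\delta_l)$ decreasing; the increasing case is symmetric. Let
$x\in[x_{a+1},x_{b-8}]$ and $j:=p_{i+1}(x)$. The $(i,j+1)$-cell of $x$
contains $[x,x_b]$, hence eight blocks, so its measure exceeds $8W$. The
$(i,j)$-cell of $x$ does not contain $x_b$. It can contain an edge $x_l$
with $a\le l<b$ only if $\delta_l=j$. This happens for at most one $l$,
and not for $l=a$, since $j\le\delta_{a+1}<\delta_a$. So this cell lies in
two consecutive blocks and has measure less than $8W$. Thus
$q_{i+1}(x)=j$.

\emph{Proof of \eqref{eq:locate}.} Form $P$ and $(q_i)$ with a common edge
$e$ of $S$ and $S'$. Let $D$ be the measure of the path between the two
anchors, and put $\Delta:=\Delta_\nu(S,S')$. The path between the tops is
part of $S$ or of $S'$, so $\Delta<W/2$. Since all these vertices lie on
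one branch,
\[ |\Delta-D|\le|\nu(A_1(S))-\nu(A_1(S'))|. \]
If $D\ge W$, the left side is at least $\Delta$, and \eqref{eq:locate}
follows. It also follows if $D\le|\nu(A_2(S))-\nu(A_2(S'))|$. We show that
one of these two conditions holds.

In case (1), the sets $A_2(S)$ and $A_2(S')$ are cells with the same first
index $i$, and each of them contains a block. Such cells are nested or
disjoint. If they are nested, the second condition holds. If they are
disjoint, the first one holds.

In case (2), the anchor of $S$ separates two adjacent $(i,j)$-cells, each
of which contains a block. The same is true for $S'$ with some $j'$, and
we may assume that $j\le j'$. Then the anchor of $S'$ is an endpoint of an
$(i,j)$-cell too. So either the anchors coincide and $D=0$, or one of the
two cells adjacent to the anchor of $S$ lies between them and $D\ge W$.
\end{proof}

\section{Contraction by deep circuits}\label{sec:contraction}

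We keep the setting introduced at the end of Section~\ref{sec:tree}, and
put $\Theta':=\sum_\omega T_{r-1}(f_0^\omega)$. The \emph{value} of a test
is $v(S):=\phi(\xi_k(S))$. By \eqref{eq:control}, the total value of the
tests is at most $\Theta$. The next lemma improves this trivial bound.

\begin{lemma}\label{l:key}
There are absolute constants $c_0$ and $C$ with the following property.
If $h,R\ge2$, $k\ge(hR)^C$, and $1/R\le|\xi_k(S)|\le R$ for all tests,
then
\[ \sum_Sv(S)\le(1-\beta)\Theta+\Theta'. \]
\end{lemma}
\begin{proof}
Suppose that the inequality fails. Then $\Theta>0$. Note that
$n\le CR^2\Theta$. Put
\[ W:=8\phi(R+1),\qquad M:=6mW/\beta,\qquad\eta:=c_1\beta R^{-3}, \]
where $c_1$ is a small absolute constant. Let $\chi$ be the function that
equals $1$ on $[0,\frac12]$, vanishes on $[1,\infty)$ and is affine in
between.

The \emph{core} of a wire $\omega$ is the set of edges $e$ with
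$\nu_k^\omega(\cone(e))>M$. With each edge it contains all edges above it
in the same slab. Its maximal edges have disjoint cones. It is therefore a
disjoint union of at most $\nu_k^\omega(\Ed)/M$ $r$-segments, which we
call \emph{spines}. In total there are at most $\Theta/M$ spines. Each
test splits into a \emph{head}, which lies in the core of its wire, and a
\emph{tail}, which lies outside. Either part may be empty.

\emph{Step 1: few tails matter.} For the moment, take as tests the tails
$S$ with $|\xi_k(S)|>\eta$, and let $n_1\le n$ be their number. Give all
of them the same label. Let $A_1(S)=A_2(S)$ be the cone of the first edge
of $S$, and put $\rho_S(\nu):=\chi(\nu(A_1(S))/H)$. For $H\ge2$ this is a
$(2,H)$-anchoring. Indeed, if two segments meet, their cones are nested,
and the path between their tops lies in the difference of the cones.

The random variable $V:=\hat\nu_j(A_1(S))$ has mean at most $M$, and
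$|\xi_j(S)|\le CV^{3/4}$ when $V\ge1$. With $H:=(CM/\eta)^4$ it follows
that
\[ \E\big[|\xi_j(S)|;\,V>H/2\big]\le CMH^{-1/4}\le\eta/2 . \]
Since $|\E\xi_j(S)|>\eta$, we conclude that
$\E[\rho_S(\hat\nu_j)\xi_j(S)^2]\ge\eta^2/4$ for every $j$.
Lemma~\ref{l:anchor} gives
$n_1\le C\eta^{-2}H^3k^{-1/30}R^2\Theta$. All parameters are bounded by
powers of $hR$. So $n_1\le\eta\Theta$ if $k\ge(hR)^C$ with $C$ large.

\emph{Step 2: reduction to the spines.} Return to the original tests.
Delete those whose tails were counted in $n_1$, and replace the others by
their heads. The total value drops by at most
$\eta R^2\Theta+CR\eta n\le\beta\Theta/2$ if $c_1$ is small. Every
remaining head has $0<v(S)\le W/8$.

Next delete the heads that do not lie in a single spine. Each of them
contains the first edge of a spine, so their total value is at most
$W\Theta/M\le\beta\Theta/2$. Finally delete the heads that are
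$(r-1)$-segments. Their total value is at most
$\sum_\omega T_{r-1}(f_k^\omega)\le\Theta'$. From now on the tests are the
remaining heads. Each lies in a spine and meets two different
$(r-1)$-slabs, and
\begin{equation}\label{eq:tight}
\sum_Sv(S)\ge(1-2\beta)\Theta.
\end{equation}

\emph{Step 3: the tests are stable along the walks.} Fix $j$. For a test
$S$ abbreviate $\xi_j=\xi_j(S)$ and $v=v(S)$, and put
\[ t:=|\xi_j-\xi_k|/|\xi_k|,\qquad
   Z:=\hat\nu_j(S)-v-\phi'(\xi_k)(\xi_j-\xi_k). \]
By \eqref{eq:breg} and \eqref{eq:control} we have $Z\ge cv\min(t^2,t)$. By
the martingale property and \eqref{eq:tight},
\[ \sum_S\E Z=\sum_S\big(\hat\nu_k(S)-v(S)\big)\le2\beta\Theta. \]
Since $t\le\beta^{1/2}+\beta^{-1/2}\min(t^2,t)$ and
$|\hat\nu_j(S)-v|\le Z+2vt$, we obtain
\begin{equation}\label{eq:stable}
\sum_S\E\big[vt+|\hat\nu_j(S)-v|\big]\le C\beta^{1/2}\Theta.
\end{equation}

\emph{Step 4: most tests have regular windows.} Going down each spine,
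collect consecutive tests into groups of total value between $2W$ and
$3W$, allowing the last group to have a smaller value. The \emph{block} of
a group begins at the first edge of its first test. It ends just before
the block of the next group or, for the last group, with its last test.
Let $v(B)$ be the total value of the tests in the block $B$. The blocks of
one wire are disjoint. By \eqref{eq:tight}, the expected
$\hat\nu_j$-measure of all edges outside the tests, summed over the wires,
is at most $2\beta\Theta$. So \eqref{eq:stable} implies
\begin{equation}\label{eq:blocks}
\sum_B\E\,|\hat\nu_j(B)-v(B)|\le C\beta^{1/2}\Theta .
\end{equation}

Delete the tests in the first $m$ groups of each spine. Their total value
is at most $3Wm\Theta/M\le\beta\Theta$. For each remaining test $S$, let
$B_m$ be its block and $B_0,\dots,B_{m-1}$ the $m$ preceding blocks. The
first edges of these blocks form a window for $S$, because each block
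contains a test that meets two $(r-1)$-slabs. Take the label and the sets
$A_1(S),A_2(S)$ from Lemma~\ref{l:step}. Let the other sets $A_i(S)$ be
$S,B_0,\dots,B_m$, and put
\[ \rho_S(\nu):=\chi\Big(\frac1W\max\big\{2\nu(S),\,
   |\nu(B_0)-v(B_0)|,\dots,|\nu(B_m)-v(B_m)|\big\}\Big). \]
If $\rho_S(\nu)>0$, then the window is $\nu$-regular and $\nu(B_m)<4W$. By
Lemma~\ref{l:step} we have therefore defined an $(\ell,H)$-anchoring with
$\ell=m+4$ and $H=4W(m+1)$.

By \eqref{eq:blocks}, the expected number of blocks with
$|\hat\nu_j(B)-v(B)|>W/2$ is at most $C\beta^{1/2}\Theta/W$. Each of them
enters the weights of tests of total value at most $3W(m+1)$. Furthermore,
$\hat\nu_j(S)>W/4$ implies $|\hat\nu_j(S)-v(S)|\ge v(S)$. Together with
\eqref{eq:stable} this shows that the tests with $\rho_S(\hat\nu_j)<1$ or
$t>1/2$ have expected total value at most $Cm\beta^{1/2}\Theta$. All other
tests satisfy $\rho_S(\hat\nu_j)\xi_j^2\ge\xi_k^2/4\ge v(S)/4$. Since
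$m\le10h$ and $\beta=c_0h^{-2}$, we can fix $c_0$ so small that
\[ \sum_S\E\big[\rho_S(\hat\nu_j)\xi_j(S)^2\big]\ge
   \tfrac14\big(1-3\beta-Cm\beta^{1/2}\big)\Theta\ge\Theta/8 \]
for every $j$. By Lemma~\ref{l:anchor}, the average of the left side over
$j$ is at most $C\ell H^3k^{-1/30}R^2\Theta$. This is a contradiction if
$k\ge(hR)^C$ with $C$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:contr}]
Let $R$ be a power of $2$, and let $k$ be as in Lemma~\ref{l:key}. Note
that $k$ does not depend on $r$. Fix $r\ge1$ and put
\[ \Theta_r(\lambda):=\sum_\omega T_r(f_0^\omega/\lambda),\qquad
   a_r:=\sum_\omega|f_0^\omega|_r^{3/2}
   =\int_0^\infty\Theta_r(\lambda)\lambda^{1/2}\,d\lambda . \]
For $\lambda>0$ choose packings that attain the maxima
$T_r(f_k^\omega/\lambda)$. To the segments with
$1/R\le|f_k^\omega(S)|/\lambda\le R$ we apply Lemma~\ref{l:key}, with
inputs $f_0^\omega/\lambda$. The number of segments with
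$|f_k^\omega(S)|\ge2^i\lambda$ is at most $\Theta_r(2^i\lambda)/\phi(1)$.
Hence
\[ \sum_\omega T_r(f_k^\omega/\lambda)\le(1-\beta)\Theta_r(\lambda)
   +\Theta_{r-1}(\lambda)
   +C\sum_{2^i\notin[1/R,R)}\phi(2^{i+1})\,\Theta_r(2^i\lambda). \]
Integrate against $\lambda^{1/2}\,d\lambda$. The last term contributes at
most
\[ Ca_r\Big(\sum_{2^i<1/R}2^{2i}2^{-3i/2}
   +\sum_{2^i\ge R}2^{4i/3}2^{-3i/2}\Big)\le CR^{-1/6}a_r . \]
Choose $R$ of order $\beta^{-6}$, so that this is at most $\beta a_r/2$.
Then we can take $k\le h^C$, and
\[ \sum_\omega|f_k^\omega|_r^{3/2}\le(1-\beta/2)\,a_r+a_{r-1}. \]
This also holds for $r=0$ with $a_{-1}:=0$. Indeed, $|\cdot|_0$ is a
multiple of the norm of $l_{3/2}(\Ed)$, and by Clarkson's inequality one
layer already multiplies $a_0$ by at most $2^{-1/2}$. Multiply by $K^{-r}$
and sum over $r\ge0$. As $1/K=\beta/4$, the proposition follows.
\end{proof}

\section{Main theorem}\label{sec:main}

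It remains to exhibit the bad martingales in our spaces.

\begin{proposition}\label{p:example}
For every large $h$ there is a separable Banach space $X_h$ with
$J(X_h)\le2-h^{-C}$ that does not have martingale type $p$ for any $p$
with $p'<\tow(h-2)$.
\end{proposition}
\begin{proof}
Let $X_h$ be the completion of the space of Section~\ref{sec:tree} under
the equivalent norm supplied by Propositions~\ref{p:contr}
and~\ref{p:renorm}. Then
\[ J(X_h)\le2(1-\beta/4)^{2/(3k)}\le2-\beta/(3k)\le2-h^{-C}. \]

Martingale type is an isomorphic invariant, so we may compute with
$\|\cdot\|$. Let $n=L^r$, and let $\epsilon_1,\dots,\epsilon_n$ be
independent symmetric signs. Start at the root. In the $j$-th step let
$e_+$ and $e_-$ be the two edges below the current vertex, put
\[ d_j:=\epsilon_j(\mathbf 1_{e_+}-\mathbf 1_{e_-}), \]
and move along $e_{\epsilon_j}$. The $d_j$ are martingale differences. The
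resulting path $S$ is an $r$-segment, and $d_j(S)=1$ for all $j$. By
\eqref{eq:bounds} we have, for every choice of signs,
\[ \|d_j\|\le C,\qquad
   \Big\|\sum_{j=1}^nd_j\Big\|\ge cK^{-2r/3}n=cn^{1-\theta},
   \qquad\text{where }\theta:=\frac{2\log_2K}{3\log_2L}. \]
Letting $r\to\infty$, we see that martingale type $p$ forces
$1-\theta\le1/p$, that is, $p'\ge1/\theta$. Since $\log_2L=\tow(h-1)$ and
$K=4h^2/c_0$, we have $1/\theta\ge\tow(h-2)$ for large $h$.
\end{proof}

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that, for all sufficiently small
$\epsilon>0$, each of the numbers $Q(\epsilon)$, $n(\epsilon)$ and
$N(\epsilon)$ lies between
\[ \tow(\epsilon^{-c})\qquad\text{and}\qquad\tow(C\epsilon^{-1/2}). \]
In particular:
\begin{enumerate}
\item Every Banach space with $J(X)\le2-\epsilon$ has an equivalent norm
  with modulus of convexity of power type $\tow(C\epsilon^{-1/2})$.
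\item There is a separable Banach space with $J(X)\le2-\epsilon$ that has
  no equivalent norm with modulus of convexity of power type
  $\tow(\epsilon^{-c})$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:nj}, the dual of $X_h$ has James constant at most
$2-h^{-C}/8$. It is separable, since $X_h$ is separable and reflexive. By
Proposition~\ref{p:example} and (P2), it does not have martingale cotype
$q$ for any $q<\tow(h-2)$. Take the largest $h$ with
$h^{-C}/8\ge\epsilon$. This gives (2) and
$Q(\epsilon)\ge\tow(\epsilon^{-c})$.

Proposition~\ref{p:upper} is the upper estimate for $N(\epsilon)$. The two
inequalities of Lemma~\ref{l:chain} carry the lower estimate from $Q$ to
$n$ and $N$, and the upper estimate from $N$ to $n$ and $Q$, at the cost
of changing $c$ and $C$. Assertion (1) now follows from (P2).
\end{proof}

\begin{corollary*}
None of $Q(\epsilon)$, $n(\epsilon)$ and $N(\epsilon)$ is bounded by a
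fixed finite iterate of the exponential function applied to $1/\epsilon$.
\end{corollary*}

\begin{remark}
The space in assertion (2) has Rademacher cotype $C/\epsilon$, as
explained in the introduction. So under a uniform non-squareness
hypothesis the Rademacher and the martingale exponents can differ by a
tower. By Lemma~\ref{l:nj} and (P2), the theorem also holds for the
conjugate exponents of martingale type, and with the von Neumann--Jordan
constant in place of the James constant.

The exact power of $1/\epsilon$ in the height of the tower remains open.
Our proof of the lower estimate gives only a small value of $c$, and we do
not know whether the exponent $1/2$ is optimal.
\end{remark}

\end{document}
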